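\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{nota}[prop]{Notations}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spp}{\mathrm{sp}_+}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\DT}[1]{\D^\dag_{\PP}({}^\dag #1)_\Q}

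\title{Complexes of overconvergent isocrystals and differential overcoherence,
without Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth variety over a perfect field of characteristic $p>0$, closed in
the complement of a divisor $T$ in a proper smooth formal scheme $\PP$. We lift
Caro's equivalence between overconvergent and overcoherent isocrystals to derived
categories. If $Y$ is affine, the bounded derived category of all overconvergent
isocrystals on $Y$ is equivalent to the category of bounded complexes of
$\DT{T}$-modules whose cohomology sheaves are overcoherent isocrystals. For general
$Y$, the latter category is obtained by gluing. No Frobenius structure and no
condition on exponents is assumed, so the Ext groups may have infinite dimension.
The main step is that any overconvergent isocrystal on a smooth affine variety
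embeds in another one in which all its rigid cohomology of degree at least $2$ dies.
\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth variety $Y$ over a perfect field of characteristic $p>0$ carries two kinds
of $p$-adic local systems. Berthelot's overconvergent isocrystals are the
coefficients of rigid cohomology. His arithmetic $\D$-modules come with derived
categories and cohomological operations, and among them Caro singled out the
overcoherent isocrystals. The main theorem of \cite[2.3.1]{Ca07} identifies the two
notions in the presence of a Frobenius structure. Caro later removed the Frobenius
structure and allowed partial overconvergence \cite{Ca11}. With Frobenius
structures, the resulting modules are overholonomic \cite{CT}, and Abe extended the
equivalence to singular varieties \cite{Ab}.

These are equivalences of abelian categories, whereas the operations produce
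complexes. The pieces of the d\'evissage of \cite[3.1.2]{Ca07} and the proper smooth
direct images of \cite{Ca15} are complexes of $\D$-modules whose cohomology sheaves
are isocrystals. Such a complex involves extension classes of degree at least $2$,
which the abelian equivalence does not see. Abe and Caro \cite{AC} compute these
classes, for coefficients of Frobenius type, in the larger category of overholonomic
modules.

We show that isocrystals alone suffice, with no hypothesis on them. For $Y$ smooth
and affine, the specialization functor gives an equivalence
\[
\spp:\ \Db(\Isoc^\dag(Y/K))\ \cong\ \Db_{\mathrm{isoc}}(Y/K)
\]
onto the category of complexes of arithmetic $\D$-modules whose cohomology sheaves
are overcoherent isocrystals (see \ref{affine}). In every degree we have
\[
\Ext^q_{\Isoc^\dag(Y/K)}(E_1,E_2)=H^q_\rig(Y,E_1^\vee\otimes E_2)
\]
(see \ref{ext}). Both statements fail for $\mathbb P^1$. The correct form for a
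non-affine $Y$ is obtained by gluing (see \ref{general}). The equivalence of
\cite{Ca11} is the degree zero part of these results, and we use it.

The closest earlier theorem is Achinger's \cite{Ac}: affine schemes of
characteristic $p$ are $K(\pi,1)$ for finite \'etale coefficients. From it we take
the reduction to affine space, and the idea of sweeping out affine space by
non-linear curves along which the wild ramification is constant. Killing classes by
means of the cohomology of a family of curves is the method of Beilinson \cite{Bei}
and Nori \cite{No}. All these arguments need that cohomology to have finite rank.
For an isocrystal with Liouville exponents it does not, and this is the main
difficulty here.

The paper is organized as follows. In the first part, for an isocrystal $E$ on
$\A^n$, we construct a family of curves joining the origin to a variable point $x$.
Near infinity on these curves, $E$ is the sum of a part without relative cohomology
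and a part independent of $x$ (see \ref{boundary}). The tools are the results on
radii of convergence in \cite{Ke10,KX}. In the second part we prove that the
K\"unneth map in top degree is surjective for arbitrary differential modules on two
discs, after shrinking the discs slightly (see \ref{kunneth}). It follows that the
relative cohomology of our family is an extension of a constant module, possibly of
infinite rank, by an overconvergent isocrystal (see \ref{structure}). This gives one
embedding $E\hookrightarrow E'$ that kills all cohomology of degree at least $2$
(see \ref{efface}). The last part deduces the derived equivalences.

\section*{Notations}

We fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$, with
uniformizer $\pi$, perfect residue field $k$ and fraction field $K$. We take
$|p|=1/p$ and put $\Gamma=|K^\times|^\Q$. Extensions of valued fields are complete.
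Tuples, and free modules with a basis, carry the maximum norm. A tuple $\xi$ in an
extension of $\Omega$ is \emph{generic} over $\Omega$, of given radii, if
$g\mapsto|g(\xi)|$ is the Gauss norm of these radii on polynomials over $\Omega$.
Thus $(\xi,\xi')$ is generic over $\Omega$ if and only if $\xi$ is generic over
$\Omega$ and $\xi'$ is generic over $\widehat{\Omega(\xi)}$.

Let $x=(x_1,\dots,x_n)$. For $\lambda\in\Gamma$ put
$A_\lambda=K\langle x/\lambda\rangle$, and let $A=\bigcup_{\lambda>1}A_\lambda$. A
\emph{$\nabla$-module} is an $A$-module with an integrable connection, not
necessarily finitely generated; $H^q$ denotes its de Rham cohomology. A finitely
generated $\nabla$-module $E$ is projective, hence free \cite[6.7]{Ke04}, and comes
from a free module with connection $E_\lambda$ over some $A_\lambda$. It is
overconvergent if for each $\eta<1$ there is $\lambda>1$ with
\[
\sup\nolimits_\alpha\ \eta^{|\alpha|}\,\|\partial_x^\alpha/\alpha!\|_{E_\lambda}<\infty .
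\]
These modules form $\Isoc^\dag(\A^n_k/K)$, and their de Rham cohomology is rigid
cohomology \cite{LS}. Overconvergence is stable under subquotients and extensions,
and on any variety $H^1_\rig(E)=\Ext^1(\mathcal O,E)$ \cite[\S1]{CLS}.

For a module $\NN$ on a region of the $(x,t)$-space and an interval $J$, we write
$\NN_\lambda(J)$ for its sections over $\{|x|\le\lambda,\ |t|\in J\}$. For a module
$L$ in the single variable $t$ we write $L(J)$. In this notation, closed intervals
have their endpoints in $\Gamma\cup\{0\}$ and may be points.

\section{Overconvergent isocrystals along a family of curves}

\subsection{Radii of convergence}

\begin{vide}\label{radii}
Let $L$ be a differential module of rank $r$ on a disc or annulus with coordinate
$z$, over an extension $\Omega$ of $K$. Let $z_0$ be generic of radius $e^\tau$ over
$\Omega$. Define $f_1(L,\tau)\ge\dots\ge f_r(L,\tau)\ge0$ by the following rule: for
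$0<\eta\le1$, the horizontal sections of $L$ on $|z-z_0|<\eta e^\tau$ form a space of
dimension $\#\{i: e^{-f_i}\ge\eta\}$. The $e^{-f_i}$ are the intrinsic subsidiary
radii \cite[11.9.2]{Ke10}. Put $F_i=f_1+\dots+f_i$. We use the following results.

(R1) The multiset of radii is additive in exact sequences. It is unchanged by
extension of $\Omega$, by duality, and by twisting with $z^\alpha$ for
$\alpha\in\Z_p$. Over the completion of $\Omega(z)$ for a Gauss norm, a differential
module splits according to the values of its radii \cite[10.6.2]{Ke10}.

(R2) Each $F_i$ is convex \cite[11.3.2]{Ke10}. On an open annulus where $F_\ell$ is
affine and $f_\ell>f_{\ell+1}$, we have $L=L'\oplus L''$, where $L'$ accounts for
$f_1,\dots,f_\ell$ and $L''$ for the others \cite[12.4.2]{Ke10}. The same holds on
the open unit disc if, for $\tau$ near $0$, $F_\ell$ is affine of slope $\ell$ and
$f_\ell>f_{\ell+1}$ \cite[12.4.1]{Ke10}. A module on the open unit disc with $f_1=0$
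for $\tau$ near $0$ is trivial \cite[9.6.1]{Ke10}.

(R3) Let $\tau=0$ and $\omega=p^{-1/(p-1)}$. The radii less than $\omega$ are
determined by the Newton polygon of the equation of a cyclic vector
\cite[\S1.3]{KX}. Under direct image by $z\mapsto z^p$, a radius $R>\omega$ gives
$R^p$ and $p-1$ copies of $\omega^p$, and a radius $R\le\omega$ gives $p$ copies of
$R/p$ \cite[10.5.1]{Ke10}. So, the rank being known, the radii less than $\omega$ of
the direct image by $z\mapsto z^{p^j}$ determine the radii less than
$\omega^{1/p^j}$ of $L$.

(R4) Let $\LL$ be a finite free module with integrable connection on
$\{s_1\le\log|y|\le s_2,\ |z|=1\}$. Take $y$ generic of radius $e^s$, and view the
fibre $\LL_y$ as a differential module in $z$. Then $s\mapsto F_i(\LL_y,0)$ is
continuous, piecewise affine and convex \cite[2.2.6]{KX}.
\end{vide}

\begin{lemm}\label{generic}
Let $\LL$ be a free module of rank $r$ with integrable connection over
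$\Omega\langle y_1,\dots,y_N,z\rangle$. For a point $y$ of the unit polydisc over an
extension of $\Omega$, put $f_i(y)=f_i(\LL_y,0)$. Let $\xi$ be generic of radii $1$.
\begin{enumerate}
\item[(i)] We have $F_i(y)\le F_i(\xi)$ for all $y$ and $i$.
\item[(ii)] There is a nonzero polynomial $\Delta$ over the residue field of $\Omega$
such that $f_i(y)=f_i(\xi)$ for all $i$ whenever $\Delta(\bar y)\ne0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Add to $y_1$ an element that is generic of radius $e^s\le1$ over a field of
definition of $y$. For $s\ll0$ the Taylor isomorphism shows that $F_i$ does not
change. By (R4), $F_i$ is convex in $s$, hence nondecreasing. Take $s=0$ and repeat
with the other coordinates. The final point is generic over $\Omega$.

(ii) Let $\ell$ be the number of nonzero $f_i(\xi)$. Choose $j$ with
$e^{-f_i(\xi)}<\omega^{1/p^j}$ for $i\le\ell$. The direct image of $\LL$ by
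$z\mapsto Z=z^{p^j}$ on $|z|=1$ is free over $\Omega\langle y,Z^{\pm1}\rangle$.
Choose a cyclic vector for $\partial_Z$ over the fraction field. Write as fractions
its coordinates, the determinant of the basis formed by its successive derivatives,
and the coefficients of its equation. Each nonzero numerator or denominator, scaled
to norm $1$, reduces to a nonzero Laurent polynomial in $Z$. Pick one nonzero
coefficient of each, and let $\Delta$ be their product.

If $\Delta(\bar y)\ne0$, all these elements keep their Gauss norm when specialized at
$y$, as they do at $\xi$. The vector stays cyclic, with the same Newton polygon. By
(R3), $f_i(y)=f_i(\xi)$ for $i\le\ell$. By (i), $F_r(y)\le F_r(\xi)=F_\ell(y)$, so the
other $f_i(y)$ vanish.
\end{proof}

\begin{lemm}\label{invert}
Let $I\subset(0,\infty)$ be an open interval. Let $\NN$ be a direct summand of a
finite free module on $\{|x|\le\lambda,\ |t|\in I\}$, with a connection $\partial_t$
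in the $t$-direction. Suppose that for every point $x$ over every extension of $K$,
all the functions $f_i(\NN_x,\cdot)$ are positive and affine. Then $\partial_t$ is
bijective on $\NN_\lambda(J)$ for each closed interval $J\subset I$.
\end{lemm}

\begin{proof}
Put $\theta=t\partial_t$. Give $\NN$ the supremum norms of the ambient free module,
and let $e_1,e_2,\dots$ be the projections to $\NN$ of its basis vectors.

$(a)$ Fix a point $x$ of the Berkovich polydisc, and let $\alpha\in\Z_p$. The module
$\NN_x\otimes t^{-\alpha}$ has the same radii as $\NN_x$. So it has no nonzero
horizontal section, and every extension of the trivial module by it splits. This
holds over the open annulus by (R2), and over each completed function field by (R1).
Hence $\theta-\alpha$ is bijective in both settings.

The open mapping theorem at the endpoints of $J$ shows that $\theta-\alpha$ is
bounded below on $\NN_x(J)$. Its image contains the dense subspace $\NN_x(I)$. It is
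therefore invertible on $\NN_x(J)$. The function $\alpha\mapsto(\theta-\alpha)^{-1}$
is continuous on $\Z_p$, so its Mahler coefficients
\[
\sum_{i=0}^{j-1}(-1)^{j-1-i}\binom{j-1}{i}(\theta-i)^{-1}
=\frac1j\binom{\theta}{j}^{-1}
\]
tend to $0$. For $j$ large we thus have $e_i=\binom\theta j u_i$ with $\|u_i\|<1$.

$(b)$ Approximate the $u_i$ by projections of vectors of Laurent polynomials whose
coefficients are defined near $x$. We get a rational neighbourhood $U$ of $x$, a
number $\epsilon<1$, and sections $u_i$ of $\NN$ over $U\times\{|t|\in J\}$ with
$\|u_i\|\le\epsilon$ and $\|e_i-\binom\theta ju_i\|\le\epsilon$. Any section $u$ on
this set is $\sum g_ie_i$ with $|g_i|\le\|u\|$. Integration by parts gives
\[
g_i\binom{\theta}{j}u_i\equiv\Big(\binom{-\theta}{j}g_i\Big)u_i\pmod{\theta\NN},
\]
with a primitive of norm $O(|g_i|)$. The operator $\binom{-\theta}j$ multiplies each
power of $t$ by an integer, so it has norm at most $1$. Hence $u=\theta u'+u''$ with
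$\|u'\|=O(\|u\|)$ and $\|u''\|\le\epsilon\|u\|$. By iteration, $\theta$ is surjective
over $U$.

Over any rational subdomain $\theta$ is injective, because it is so on the fibres.
Finitely many $U$ cover the polydisc, and the local solutions glue.
\end{proof}

\subsection{Restriction to lines}

\begin{nota}\label{lines}
Until the end of Section 2.2, $E$ is an overconvergent isocrystal of rank $r$ on
$\A^n_k$. We realize it as a free module with connection on $|x|\le e^{s_0}$, with
$s_0>0$. There is $c\ge0$ such that, for $0\le s\le s_0$, the Taylor isomorphism of
$E$ between points $u,u'$ converges when $|u|\le e^s$ and $|u-u'|<e^{-cs}$. Indeed,
this holds for $s=0$ because $E$ is convergent, it holds for $s=s_0$ if $c$ is large,
and Gauss norms are log-convex in $s$.

For $n$-tuples $u,v$ of norm at most $e^{s_0}$ over an extension of $K$, let
$f_i(u,v)$ be the value of $f_i(\cdot,0)$ on the pullback of $E$ by $z\mapsto u+zv$.
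Let $(u,v)$ be generic over $K$ with all radii $e^s$. We can write
$(u,v)=y(u_1,v_1)$ with $(y,u_1,v_1)$ generic of radii $(e^s,1,1)$. By (R4),
$f_i(u,v)$ is continuous and piecewise affine in $s$, and it vanishes at $s=0$. After
decreasing $s_0$, it equals $b_is$ on $[0,s_0]$, where
\[
b_1\ge\dots\ge b_\ell>0=b_{\ell+1}=\dots=b_r .
\]
Conditions on $b_\ell$ or $\beta_\ell$ below are void if $\ell=0$.
\end{nota}

\begin{lemm}\label{genline}
Let $(u,v)$ be generic over $K$ of radii $(e^s,e^{s'})$, with $0\le s\le s_0$ and
$s'\le s$. Then $f_i(u,v)=\max(0,\,b_is-s+s')$.
\end{lemm}

\begin{proof}
For $z_0$ generic of radius $1$, the pair $(u+z_0v,v)$ is again generic of the same
radii. So $f_i(u,v)$ is found by counting horizontal sections on the discs
$\{u+zv:|z|<\eta\}$. Multiplying $v$ by a scalar of norm $e^{s-s'}$ rescales $\eta$
and reduces us to the case $s'=s$.
\end{proof}

\begin{nota}\label{constants}
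Choose an integer $h\ge2$ with $hb_\ell\ge2$, and a power $Q$ of $p$ with
$Q>(1+c)h$. Put
\[
m=2Q,\qquad d_1=hm,\qquad d_2=d_1-Q+1,\qquad \beta_i=b_id_1-Q+1\quad(i\le\ell).
\]
Then $Q$ divides $d_1$ and $d_2-1$, and
\[
\beta_\ell>m+2,\qquad d_1>d_2>m+2,\qquad Qm>(1+c)d_1 .
\]
Choose $\tau_0>0$ with $d_1\tau_0\le s_0$ and $|p|<e^{-(1+c)d_1\tau_0}$. Choose a root
$\zeta$ of $\pi^{-1}$ with $\tau_1:=\log|\zeta|<\tau_0$. The field $K(\zeta)$ has
residue field $k$.
\end{nota}

\begin{lemm}\label{goodlines}
There is a nonzero polynomial $\Delta$ over $k$, in $2n$ variables, with the following
property. Let $j\in\{m,m+1,m+2\}$ and $0\le\sigma<\tau_1$. Let $\Omega$ be an
extension of $K$, and let $a,a'\in\Omega^n$ be integral with
$\Delta(\bar a,\bar a')\ne0$. Let $u(t),v(t)$ be $n$-tuples of Laurent polynomials over
$\Omega$ such that, for $\sigma<\log|t|<\tau_0$,
\[
|u(t)-at^{d_1}|<|t|^{d_1},\qquad |v(t)-a't^{d_2-j}|<|t|^{d_2-j}.
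\]
Let $t_0$ be generic of radius $e^\tau$ over $\Omega$, with $\sigma<\tau<\tau_0$. Then
$f_i(u(t_0),v(t_0))$ equals $(\beta_i-j)\tau$ for $i\le\ell$, and $0$ for $i>\ell$.
\end{lemm}

\begin{proof}
By \ref{genline}, the stated values are those of a generic pair of radii
$(e^{d_1\tau},e^{(d_2-j)\tau})$. Apply \ref{generic}(i) to the pullback of $E$ by
$(y,y',z)\mapsto t_0^{d_1}y+zt_0^{d_2-j}y'$. It shows that $F_i(u(t_0),v(t_0))$ is at
most the expected linear function of $\tau$. By (R4) it is convex in $\tau$. It
therefore suffices to prove equality at the interior point $\tau_1$.

Let $\Delta_j$ be given by \ref{generic}(ii) for the pullback by
$(y,y',z)\mapsto\zeta^{d_1}y+z\zeta^{d_2-j}y'$ over $K(\zeta)$, and put
$\Delta=\prod_j\Delta_j$. We may assume $\zeta\in\Omega$. For $\tau=\tau_1$, the
reduction $\vartheta$ of $t_0/\zeta$ is transcendental over the residue field of
$\Omega$. The relevant point $(y,y')$ reduces to
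$(\bar a\vartheta^{d_1},\bar a'\vartheta^{d_2-j})$. The value of $\Delta_j$ there is a
polynomial in $\vartheta$ that is nonzero at $\vartheta=1$. So it is nonzero, and
equality holds at $\tau_1$.
\end{proof}

\subsection{Construction of the family}

\begin{nota}\label{family}
Assume that there are $a,a'\in\V^n$ with $\Delta(\bar a,\bar a')\ne0$. This holds after
a finite unramified extension of $K$. Put
\[
\gamma(x,t)=a(t^{d_1}-t)+a'(t^{d_2}-t)+tx .
\]
Thus $\gamma(x,0)=0$ and $\gamma(x,1)=x$. Let $M=\gamma^*E$, an overconvergent
isocrystal on $\A^{n+1}_k$. Let $L$ be its fibre at $x=0$, and let $\widetilde L$ be the
pullback of $L$ by $(x,t)\mapsto t$. These are free modules on
$\{|x|\le\lambda,\ |t|<e^{\tau_0}\}$ for $1\le\lambda<e^{\tau_1}$, and we keep $\lambda$
in this range.
\end{nota}

\begin{lemm}\label{fibres}
Let $x$ be a point over an extension $\Omega$ of $K$ with $|x|\le\lambda$, and let
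$\log\lambda<\tau<\tau_0$. Then $f_i(M_x,\tau)=\beta_i\tau$ for $i\le\ell$, and
$f_i(M_x,\tau)\le m\tau$ for $i>\ell$.
\end{lemm}

\begin{proof}
Put $u(t)=\gamma(x,t)$ and $v(t)=t^{-m}(a't^{d_2}+(x-a-a')t)$. They satisfy the
hypotheses of \ref{goodlines} with $j=m$. Let $t_0$ be generic of radius $e^\tau$, let
$|z|\le1$, and put $\epsilon=t_0^{-m}z$. Then
\[
\gamma(x,t_0(1+\epsilon))-u(t_0)-zv(t_0)
=at_0^{d_1}\big((1+\epsilon)^{d_1}-1\big)
+a't_0^{d_2}(1+\epsilon)\big((1+\epsilon)^{d_2-1}-1\big).
\]
Since $Q$ divides $d_1$ and $d_2-1$, we get
\begin{equation}\label{close}
|\gamma(x,t_0(1+\epsilon))-u(t_0)-zv(t_0)|
\le e^{d_1\tau}\max(|p|,e^{-Qm\tau})<e^{-cd_1\tau}.
\end{equation}
So the pullbacks of $E$ to $|z|\le1$ along the curve and along the line are
isomorphic. For $z$ generic of radius $1$, the point $t_0(1+\epsilon)$ is still generic
of radius $e^\tau$ over $\Omega$, because $|\epsilon|<1$. Counting horizontal sections
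around it gives
\[
\max(0,\,f_i(M_x,\tau)-m\tau)=f_i(u(t_0),v(t_0)).
\]
We conclude by \ref{goodlines}, as $\beta_\ell>m$.
\end{proof}

By (R2) we now have $L=L'\oplus L''$ over $1<|t|<e^{\tau_0}$, where $L'$ has rank
$\ell$ and $f_i(L',\tau)=\beta_i\tau$. We write
$\widetilde L=\widetilde L'\oplus\widetilde L''$ accordingly.

\begin{lemm}\label{ball}
Let $t_0$ be generic of radius $e^\tau$ over $K$, with $0<\tau<\tau_0$, and let
$u=\gamma(0,t_0)$. Every formal horizontal section of $E$ at $u$ with initial value in
$L''_{t_0}\subset E_u$ converges on the open ball of centre $u$ and radius
$e^{(d_2-m)\tau}$.
\end{lemm}

\begin{proof}
Let $\Omega=\widehat{K(t_0)}$, let $\xi$ be a generic $n$-tuple of radii $1$ over
$\Omega$, and let $\Omega'=\widehat{\Omega(\xi)}$. Let $\LL$ be the pullback of $E$ by
$z\mapsto u+zt_0^{d_2-m}\xi$. We have $\Delta(\bar a,\bar\xi)\ne0$. So \ref{goodlines}
applies over $\widehat{K(\xi)}$ to $\gamma(0,t)$ and $v(t)=t^{d_2-j}\xi$, for the three
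values of $j$. For $s=0,-\tau,-2\tau$ it gives
\[
f_i(\LL,s)=(\beta_i-m)\tau+s\quad(i\le\ell),\qquad f_i(\LL,s)=0\quad(i>\ell).
\]
By convexity of the $F_i$, these formulas hold on $[-2\tau,0]$. By (R2), $\LL$ has a
trivial summand of rank $r-\ell$ on $|z|<1$. Hence the space
$V\subset E_u\otimes_\Omega\Omega'$ of values at $z=0$ of horizontal sections on $|z|<1$
has dimension at least $r-\ell$.

The bounded derivations $\partial/\partial\xi_i$ of $\Omega'$ act on $\LL$ through the
connection of $E$. They commute with $\partial_z$, and at $z=0$ they act as
$1\otimes\partial/\partial\xi_i$. So they preserve $V$. Their common field of constants
is $\Omega$, so the reduced echelon basis of $V$ is defined over $\Omega$. Write
$V=V_0\otimes_\Omega\Omega'$.

Let $\sum y_\alpha(x-u)^\alpha$ be a formal horizontal section with $y_0\in V_0$. Its
restriction to the line is
$\sum_j(zt_0^{d_2-m})^j\sum_{|\alpha|=j}y_\alpha\xi^\alpha$, which converges for $|z|<1$.
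Since $\xi$ is generic over $\Omega$, the section converges on the stated ball.

By \eqref{close}, that ball contains the image under $\gamma(0,\cdot)$ of the disc
$|t-t_0|<e^{-m\tau}|t_0|$. On this disc $L'$ has no nonzero horizontal section, because
$\beta_\ell>m$. So $V_0\subset L''_{t_0}$, and equality follows from the dimensions.
\end{proof}

\begin{prop}\label{boundary}
On $\{|x|\le\lambda,\ \lambda<|t|<e^{\tau_0}\}$ there is a split surjection of modules
with integrable connection $\pr:M\to\widetilde L''$. It is compatible with changes of
$\lambda$, and at $x=0$ it is the projection along $L'$. Let $M'$ be its kernel. Then
$\partial_t$ is bijective on $M'_\lambda(J)$ and on $\widetilde L'_\lambda(J)$, for every
closed interval $J\subset(\lambda,e^{\tau_0})$.
\end{prop}

\begin{proof}
For $e\in L''(J)$, let $\iota(e)=\sum e_\alpha(t)x^\alpha$ be the unique formal section
of $M$ killed by the $\partial_{x_i}$ and with $e_0=e$. Evaluate it at a generic $t_0$
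whose radius $e^\tau$ is an endpoint of $J$. Since $\gamma(x,t_0)=\gamma(0,t_0)+t_0x$,
Lemma \ref{ball} gives convergence for $|x|<e^{(d_2-m-1)\tau}$. This bound exceeds
$\lambda$, so $\iota(e)\in M_\lambda(J)$. By uniqueness, $\iota$ is linear over functions
of $t$ and commutes with $\partial_t$. It extends to a horizontal map
$\iota:\widetilde L''\to M$.

Radii are invariant under duality, so the same construction applies to $E^\vee$, with
the same $\gamma$. Its transpose is a horizontal map $\pr:M\to\widetilde L''$, equal at
$x=0$ to the projection along $L'$. The composite $\pr\circ\iota$ is horizontal and is
the identity at $x=0$, so it is the identity.

Thus $M_x\cong M'_x\oplus L''$ for every $x$. By \ref{fibres},
$f_i(M'_x,\tau)=\beta_i\tau$. We apply \ref{invert} to $M'$ and to $\widetilde L'$.
\end{proof}

\section{Effaceability of rigid cohomology on smooth affine varieties}

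\subsection{The K\"unneth map in top degree}

In this subsection $L$ is any free differential module of rank $r$ on a closed disc
over $K$. We fix a basis and write $\partial=d/dt+G$.

\begin{lemm}\label{holder}
Let $L$ be defined on $|t|\le1$, and let $\mu<1$ be in $\Gamma$. There are a constant $C$
and a finite-dimensional subspace $W\subset L([0,\mu])$ with the following property.
Every $f\in L([0,1])$ with $\|f\|_1\le1$ can be written in $L([0,\mu])$ as
$f=\sum_{i\ge0}f_i$, where $f_i=\partial u_i+w_i$, $w_i\in W$, and
\[
\|f_i\|_\mu\le C\mu^{2i/3},\qquad \|u_i\|_\mu,\ \|w_i\|_\mu\le C\mu^{-i/3}.
\]
\end{lemm}

\begin{proof}
$(a)$ For $i\ge1$, consider the map $tL/t^{i+1}L\to L/t^iL$ induced by $\partial$. In the
monomial bases it has norm at most $c_1=\max(1,\|G\|_1)$. It is block triangular with
scalar diagonal blocks $1,\dots,i$, so its determinant has norm
$|i!|^r\ge p^{-ri}$. By the theory of elementary divisors, it is diagonal in suitable
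orthonormal bases. If $N_i$ of the diagonal entries have norm less than $\mu^{i/6}$,
then
\[
p^{-ri}\le\mu^{iN_i/6}c_1^{ri}.
\]
So the $N_i$ are bounded by an integer $N\ge1$ independent of $i$. Let
$\phi_i:K[[t]]^r\to K^{N_i}$ be given by the corresponding coordinates on $L/t^iL$. It
maps $\V[[t]]^r$ onto $\V^{N_i}$.

$(b)$ We claim that there are $v_1,\dots,v_N\in\Z_p[[t]]^r$ and $i_0\ge1$ such that
\[
|\det(\phi_i(v_1),\dots,\phi_i(v_{N_i}))|\ge i^{-2N}\qquad(i\ge i_0).
\]
Choose all coefficients of the $v_j$ independently for Haar measure. Fix $i$, an index
$j\le N_i$, and $v_1,\dots,v_{j-1}$. Take a linear form $\psi$ of norm $1$ on $K^{N_i}$
that kills $\phi_i(v_1),\dots,\phi_i(v_{j-1})$. In $\psi\phi_i(v_j)$, some coefficient of
$v_j$ appears multiplied by a unit. A subset of $\Z_p$ of diameter at most $i^{-2}$ has
measure at most $i^{-2}$. Therefore $\phi_i(v_j)$ is within $i^{-2}$ of the span of the
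preceding vectors with probability at most $i^{-2}$.

Choose $i_0$ with $N\sum_{i\ge i_0}i^{-2}<1$. With positive probability, none of these
events occurs for $i\ge i_0$. The norm of the determinant is the product of the
successive distances, which proves the claim.

$(c)$ Let $W$ be the span of the $v_j$, and let $i\ge i_0$. By Cramer's rule there is a
combination $w'_i$ of the $v_j$, with coefficients of norm at most $i^{2N}$, such that
$\phi_i(f-w'_i)=0$. By $(a)$ there is a polynomial vector $u'_i$ with
$\|u'_i\|_1\le i^{2N}\mu^{-i/6}$ such that $g_i=f-w'_i-\partial u'_i$ is divisible by
$t^i$. The coefficients of $g_i$ are $O(\mu^{-i/3})$, so $\|g_i\|_\mu=O(\mu^{2i/3})$. For
$i<i_0$ take $u'_i=w'_i=0$ and $g_i=f$. Then $f_i=g_i-g_{i+1}$ has the required form.
\end{proof}

\begin{prop}\label{kunneth}
Let $L_1,L_2$ be free differential modules on the closed disc of radius $\nu$, and let
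$\mu<\nu$, both in $\Gamma$. Every $\kappa\in L_1([0,\nu])\widehat\otimes_KL_2([0,\nu])$ can
be written in $L_1([0,\mu])\widehat\otimes_KL_2([0,\mu])$ as
\[
\kappa=(\partial\otimes1)\kappa_0+(1\otimes\partial)\kappa_1+\kappa_2,
\]
where $\kappa_2$ is a finite sum of pure tensors.
\end{prop}

\begin{proof}
We may replace $K$ by a finite extension, since we can apply a $K$-linear retraction at
the end. So we may rescale to $\nu=1$. Let $W_1,W_2$ be given by \ref{holder}. For $f,f'$
of norm at most $1$, write $f\otimes f'=\sum_{i,j}f_i\otimes f'_j$. If $i\le j$, use
\[
f_i\otimes f'_j=(\partial\otimes1)(u_i\otimes f'_j)+w_i\otimes f'_j .
\]
Both $u_i\otimes f'_j$ and $w_i\otimes f'_j$ have norm at most
$C^2\mu^{(2j-i)/3}\le C^2\mu^{j/3}$. If $i>j$, argue symmetrically. The resulting series
converge. They decompose $f\otimes f'$ as required, with terms of norm at most $C^2$
and with
\[
\kappa_2\in W_1\otimes L_2([0,\mu])+L_1([0,\mu])\otimes W_2 ,
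\]
each of the two components having norm at most $C^2$. A general $\kappa$ is a sum of
such tensors $f\otimes f'$ with coefficients tending to $0$. We add up their
decompositions.
\end{proof}

\begin{coro}\label{projectors}
Let $L$ be defined on $|t|\le\nu$, and let $\mu<\nu$. There are a finite-dimensional
subspace $W\subset L([0,\mu])$ and, for each $0<\rho\le\mu$, bounded linear maps
$S_0,S_1:L(\{\rho\})\to L([0,\rho])$ and $R:L(\{\rho\})\to W$ such that:
\begin{enumerate}
\item[(i)] $S_1\partial=\partial S_0+R$;
\item[(ii)] $S_i$ is the identity on $L([0,\rho])$;
\item[(iii)] $S_i-\mathrm{id}$ is a bounded map $L(\{\rho\})\to L([\rho,\mu])$;
\item[(iv)] on $L([\rho',\rho])$, the maps attached to $\rho$ and to $\rho'$ agree.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\Pi$ keep the nonnegative powers of $t$ in each coordinate. A kernel
$\kappa(t,y)\in L([0,\mu])\widehat\otimes L^\vee([0,\mu])$ defines a bounded map
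\[
[\kappa]:L(\{\rho\})\to L([0,\mu]),\qquad
u\mapsto\mathrm{Res}_y\,\langle\kappa(t,y),u(y)\rangle\,dy .
\]
It kills $L([0,\rho])$. We have $[(\partial\otimes1)\kappa]=\partial[\kappa]$ and
$[(1\otimes\partial)\kappa]=-[\kappa]\partial$. The map $\Pi$ commutes with $d/dt$, and a
computation on monomials gives
\[
\Pi\partial-\partial\Pi=\Pi G-G\Pi=[\kappa],\qquad \kappa=\frac{G(t)-G(y)}{t-y}.
\]
Decompose this $\kappa$ by \ref{kunneth}. Put $S_i=\Pi+[\kappa_i]$ and $R=[\kappa_2]$. Let
$W$ be spanned by the first factors of the pure tensors in $\kappa_2$. The four
properties follow.
\end{proof}

\subsection{Effaceability: case of affine space}

We return to the situation of \ref{family}. Fix $\mu\in\Gamma$ with $1<\mu<e^{\tau_1}$,
and apply \ref{projectors} to $L$. When no subscript is shown, $M$ and $\widetilde L$
now denote the modules of overconvergent sections on $\A^{n+1}$. They are
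$\nabla$-modules over $A$, and $\partial_t$ is an endomorphism of each.

\begin{prop}\label{structure}
There is an exact sequence of $\nabla$-modules
\[
0\to N\to M/\partial_tM\to\widetilde L/(\partial_t\widetilde L+A\otimes_KW)\to0
\]
in which $N$ is an overconvergent isocrystal on $\A^n_k$. The last term has no de Rham
cohomology in positive degrees.
\end{prop}

\begin{proof}
Let $1<\lambda<\rho\le\mu$ be in $\Gamma$. Extend $S_0,S_1,R$ to $\widetilde L$ by
$A_\lambda$-linearity and continuity. Let $C_{\lambda,\rho}$ be the complex of Banach
$A_\lambda$-modules, in degrees $0,1,2$,
\[
M_\lambda([0,\rho])\to
M_\lambda([0,\rho])\oplus\widetilde L_\lambda([0,\rho])\oplus(A_\lambda\otimes W)
\to\widetilde L_\lambda([0,\rho]),
\]
with differentials
\[
u\mapsto(\partial_tu,\ S_0\pr\,u,\ R\,\pr\,u),\qquad
(u,l,w)\mapsto S_1\pr\,u-\partial_tl-w .
\]
It is a complex by \ref{projectors}(i). Its differentials commute with the
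$\partial_{x_i}$, and with restriction in $\lambda$ and $\rho$.

$(a)$ \emph{For $\lambda<\rho'<\rho$, the restriction $C_{\lambda,\rho}\to C_{\lambda,\rho'}$ is
a quasi-isomorphism.} It is injective. Since $M$ is free,
\[
M_\lambda([0,\rho'])/M_\lambda([0,\rho])
=M_\lambda(\{\rho'\})/M_\lambda([\rho',\rho])=:\overline M ,
\]
and we define $\overline L$ from $\widetilde L$ in the same way. By
\ref{projectors}(iii), $S_i\pr$ induces $\pr:\overline M\to\overline L$. So the cokernel of
the restriction is, up to shift, the cone of
\[
\pr:[\overline M\xrightarrow{\partial_t}\overline M]\to
[\overline L\xrightarrow{\partial_t}\overline L].
\]
By \ref{boundary}, the summands coming from $M'$ and $\widetilde L'$ are acyclic, and
$\pr$ identifies the other summands. The cone is acyclic.

$(b)$ \emph{The cohomology is finite over $A_\lambda$.} This is the compactness argument
of Cartan--Serre and Kiehl \cite{Ki}. Write $C\to C'$ for the restriction in $(a)$, and
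$Z,Z'$ for the cocycles of degree $i$. A superscript $\circ$ denotes unit balls. By
$(a)$ and the open mapping theorem, there is $j$ with
$\pi^jZ'^\circ\subset Z^\circ+d(C'^{\,i-1,\circ})$. Since $\rho'<\rho$, the image of
$C^{i,\circ}$ in $C'^{\,i}/\pi^{j+1}C'^{\,i,\circ}$ is finite over the noetherian ring
$A^\circ_\lambda$. So some finite submodule $\Xi\subset Z^\circ$ has the same image as
$Z^\circ$. Then
\[
\pi^jZ'^\circ\subset\Xi+d(C'^{\,i-1,\circ})+\pi^{j+1}Z'^\circ .
\]
Iteration shows that $\Xi$ generates $H^i(C')=H^i(C)$.

$(c)$ \emph{The cohomology commutes with completed base change.} By $(b)$ there is a
continuous surjection $A_\lambda^j\oplus C^{i-1}\to Z$ extending $d$, for some $j$. It is
open, and submodules of $A_\lambda^j$ are closed. So the coboundaries are closed, and the
quotient topology on $H^i(C)$ is its canonical Banach topology. The module $H^i(C)$ is
finite and has a connection, so it is projective. Each $C^i$ is isomorphic to a Banach
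module with an orthonormal basis, so maps out of it lift through surjections of Banach
modules. Starting from degree $2$, we conclude that $C$ is split, which proves the
claim.

$(d)$ \emph{We have $H^2(C)=0$.} This module is projective, so by $(c)$ we may check at
$x=0$. Let $u\in L([0,\rho])$. By \ref{boundary}, $u-\pr\,u=\partial u'$ for some
$u'\in L'(\{\rho\})$. Then $u=S_1u=S_1\pr\,u+\partial S_0u'+Ru'$ is a coboundary.

$(e)$ Let $C^\dag=\varinjlim C_{\lambda,\rho}$. By $(a)$ and $(c)$,
$H^i(C^\dag)=A\otimes_{A_\lambda}H^i(C_{\lambda,\rho})$ for every pair $(\lambda,\rho)$. By
$(d)$, $S_1\pr$ induces the surjection in the statement. Its kernel $N$ is a quotient
of the finite $\nabla$-module $H^1(C^\dag)$.

Let $\eta<1$. Since $M$ is overconvergent, the numbers
$\eta^{|\alpha|}\|\partial_x^\alpha/\alpha!\|$ are bounded on $M_\lambda([0,\rho])$ for some
pair $(\lambda,\rho)$. They are bounded on the other summands of $C^1_{\lambda,\rho}$, which
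are constant in $x$. By $(c)$ they are bounded on $H^1(C_{\lambda,\rho})$. Hence
$H^1(C^\dag)$ and $N$ are overconvergent.

$(f)$ On $q$-forms in $x$ with coefficients in $\widetilde L$, for $q\ge1$, consider the
usual Poincar\'e homotopy. It contracts with $\sum x_i\partial_{x_i}$ and divides the terms
coming from $x^\alpha$ by $|\alpha|+q$. It preserves overconvergence, commutes with
$\partial_t$, and preserves forms with coefficients in $A\otimes W$. So it acts on the de
Rham complex of the last term, which is therefore exact in positive degrees.
\end{proof}

\begin{prop}\label{space}
For every $E\in\Isoc^\dag(\A^n_k/K)$ there is a monomorphism $E\to E'$ of overconvergent
isocrystals that induces zero on $H^q$ for all $q\ge2$.
\end{prop}

\begin{proof}
If $K'/K$ is finite unramified, an overconvergent isocrystal over $K'$ is also one over
$K$, and $E\subset E\otimes K'$. So we may make the assumption of \ref{family}. Since
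$M|_{t=1}=E$, we can form the $\nabla$-module
\[
\mathbb E=(M\oplus E)\big/\{(\partial_tu,\ u|_{t=1}):u\in tM\}.
\]
The map $E\to\mathbb E$ is injective, because $\partial_t$ is injective on $tM$.

Let $\varphi$ be a closed $q$-form with coefficients in $E$, with $q\ge1$. Write
$\gamma^*\varphi=\varphi_1+dt\wedge\varphi_2$, where $\varphi_1,\varphi_2$ do not involve
$dt$. Then
\[
\partial_t\varphi_1=d_x\varphi_2,\qquad \varphi_1|_{t=0}=0,\qquad
\varphi_1|_{t=1}=\varphi .
\]
In the de Rham complex of $\mathbb E$ we get
$d(\varphi_2,0)=(\partial_t\varphi_1,0)=(0,-\varphi)$. So $H^q(E)\to H^q(\mathbb E)$ is zero.

Let $\mathbb L$ be the last term in \ref{structure}. Let $E'$ be the kernel of the
surjection $\mathbb E\to M/\partial_tM\to\mathbb L$. It has a filtration whose successive
quotients are $E$, the module $\partial_tM/\partial_t(tM)$, and $N$. The middle one is a
quotient of the constant isocrystal $M/tM$. So $E'$ is an overconvergent isocrystal
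containing $E$. For $q\ge2$ we have $H^{q-1}(\mathbb L)=0$, so
$H^q(E')\to H^q(\mathbb E)$ is injective. Hence $H^q(E)\to H^q(E')$ is zero.
\end{proof}

\subsection{Effaceability: smooth affine case}

\begin{lemm}\label{retract}
Let $Y$ be a smooth affine $k$-variety. There are a finite \'etale morphism
$g:U\to\A^n_k$ and morphisms $s:Y\to U$, $\varpi:U\to Y$ with $\varpi s=\mathrm{id}$.
\end{lemm}

\begin{proof}
Embed $Y$ in $\A^n_k$, and choose a complement $\NN$ to $TY$ in $T\A^n|_Y$. The map
$(y,v)\mapsto y+v$ from the total space of $\NN$ to $\A^n_k$ is \'etale along the zero
section. This total space is affine, so some function on it equals $1$ on the zero
section and vanishes on the non-\'etale locus. Let $U$ be its nonvanishing locus. By
Achinger \cite[\S5]{Ac}, an affine $k$-variety with an \'etale morphism to $\A^n_k$ also
has a finite \'etale one.
\end{proof}

\begin{theo}\label{efface}
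Let $Y$ be a smooth affine $k$-variety and $E\in\Isoc^\dag(Y/K)$. There is a monomorphism
$E\to E'$ in $\Isoc^\dag(Y/K)$ such that $H^q_\rig(Y,E)\to H^q_\rig(Y,E')$ is zero for all
$q\ge2$.
\end{theo}

\begin{proof}
Use \ref{retract} and put $E_U=\varpi^*E$. The direct image $G=g_*E_U$ is an
overconvergent isocrystal \cite[\S5]{Ts}. It is given by restriction of scalars on
dagger algebras. Hence the counit $g^*G\to E_U$ is a split surjection, and the composite
\[
H^q_\rig(\A^n_k,G)\to H^q_\rig(U,g^*G)\to H^q_\rig(U,E_U)
\]
is bijective. Take $G\to G'$ as in \ref{space}. Let $E_U\to E'_U$ be the pushout of
$g^*G\to g^*G'$ along the counit. It is a monomorphism, and it kills $H^q_\rig(U,E_U)$
for $q\ge2$. The functor $s^*$ is exact, and $s^*:H^q_\rig(U,E_U)\to H^q_\rig(Y,E)$ is
surjective. So $E'=s^*E'_U$ has the required property.
\end{proof}

\begin{coro}\label{ext}
Let $Y$ be smooth and affine, and let $E_1,E_2\in\Isoc^\dag(Y/K)$. Each class in
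$H^q_\rig(Y,E_1^\vee\otimes E_2)$, $q\ge1$, is killed by some monomorphism $E_2\to E_3$. The
natural maps
\[
\Ext^q_{\Isoc^\dag(Y/K)}(E_1,E_2)\to H^q_\rig(Y,E_1^\vee\otimes E_2)
\]
are bijective for all $q$. In particular these Ext groups vanish for $q>\dim Y$.
\end{coro}

\begin{proof}
The class is killed by a monomorphism $E_1^\vee\otimes E_2\to G$. For $q\ge2$ this is
\ref{efface}, and for $q=1$ we take the extension it defines. Let $E_2\to E_3$ be the
pushout of $E_1\otimes E_1^\vee\otimes E_2\to E_1\otimes G$ along the evaluation map. Then
$E_1^\vee\otimes E_2\to E_1^\vee\otimes E_3$ factors through $G$, which proves the first
assertion. The two sides are now $\delta$-functors in $E_2$ that agree in degree $0$, and
on both sides each class of positive degree is killed by a monomorphism. They agree by
induction on $q$.
\end{proof}

\section{Derived equivalence between overconvergent and overcoherent isocrystals}

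Let $\PP$ be a proper smooth formal $\V$-scheme with special fibre $P$. Let $T$ be a
divisor of $P$, and let $Y$ be a smooth closed subscheme of $P\setminus T$. We write
$\Db_{\mathrm{surcoh}}(Y/K)$ for the full subcategory of $\Db(\DT{T})$ of overcoherent
complexes supported in the closure of $Y$. The overcoherent isocrystals are the modules
in it whose restriction to $\PP\setminus T$ comes from a convergent isocrystal on $Y$.
They form the category $\Isoc^{\dag\dag}(Y/K)$. As in \cite{Ca15},
$\Db_{\mathrm{isoc}}(Y/K)$ is the full subcategory of $\Db(\DT{T})$ of complexes with
cohomology in $\Isoc^{\dag\dag}(Y/K)$.

\subsection{The affine case}

\begin{vide}\label{caro}
We use the following results of Caro. None requires a Frobenius structure.

(D1) There is an exact functor $\spp$ from $\Isoc^\dag(Y/K)$ to $\DT{T}$-modules, which
is an equivalence onto $\Isoc^{\dag\dag}(Y/K)$ \cite[\S4]{Ca11}.

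(D2) Up to canonical equivalence, these categories depend only on $Y$. For
$b:Y'\to Y$, the functor $b^*:=b^![\dim Y-\dim Y']$ on $\Db_{\mathrm{surcoh}}$ is
triangulated and transitive in $b$, and there are transitive isomorphisms
$b^*\spp\cong\spp b^*$. If $Y'=Y\setminus T'$ for a divisor $T'\supset T$, then $b^*$ is
extension of scalars to $\DT{T'}$. If $b$ is finite \'etale, the direct image $b_+$ is
left adjoint to $b^*$ and preserves overcoherent isocrystals. See
\cite[\S\S3--5]{Ca11} and \cite{Ca15}.

(D3) Let $Y=\A^n_k$, with $\PP$ the formal projective space and $T$ the hyperplane at
infinity. The Spencer complex of $\spp E_1$ is a resolution by locally free
$\DT{T}$-modules (see \cite[\S2]{Ca05}; exactness can be checked outside $T$ by
\cite[4.3.12]{Be}). Hence, functorially in $E_2$,
\[
\mathrm{Hom}(\spp E_1,\spp E_2[q])=H^q_\rig(\A^n_k,E_1^\vee\otimes E_2).
\]
\end{vide}

\begin{lemm}\label{Defface}
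Let $Y$ be affine, and let $\phi:\E_1\to\E_2[q]$ be a morphism in $\Db(\DT{T})$, with
$\E_1,\E_2\in\Isoc^{\dag\dag}(Y/K)$ and $q\ge1$. Then $\phi$ is killed by a monomorphism
$\E_2\to\E_3$ of overcoherent isocrystals.
\end{lemm}

\begin{proof}
For $\A^n_k$ this follows from (D3) and \ref{ext}.

Next consider $U$ with $g:U\to\A^n_k$ finite \'etale. Choose a monomorphism
$g_+\E_2\to\G$ killing $g_+\phi$. By naturality of the unit, the composite
$\E_2\to g^*g_+\E_2\to g^*\G$ kills $\phi$. The second map is injective. So is the unit:
as in the proof of \ref{efface}, $\E_2$ embeds in the pullback of an isocrystal on
$\A^n_k$, and this embedding factors through the unit.

In general use \ref{retract}. Choose a monomorphism $\varpi^*\E_2\to\G$ killing
$\varpi^*\phi$, and apply $s^*$. This functor is exact on isocrystals, and
$s^*\varpi^*\cong\mathrm{id}$.
\end{proof}

\begin{theo}\label{affine}
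If $Y$ is smooth and affine, $\spp$ induces an equivalence of triangulated categories
\[
\Db(\Isoc^\dag(Y/K))\cong\Db_{\mathrm{isoc}}(Y/K).
\]
\end{theo}

\begin{proof}
The functor exists because $\spp$ is exact. It induces a morphism of $\delta$-functors
\[
\Ext^q_{\Isoc^\dag(Y/K)}(E_1,-)\to\mathrm{Hom}(\spp E_1,\spp(-)[q]).
\]
This is bijective for $q=0$ by (D1). By \ref{Defface} it is bijective for all $q$, as in
\ref{ext}. Induction on the length of complexes gives full faithfulness, and then
essential surjectivity (compare \cite[3.1.16]{BBD}).
\end{proof}

\subsection{Gluing}

\begin{nota}\label{diagrams}
Let $Y$ be arbitrary again. Choose finitely many divisors $(T_\alpha)_{\alpha\in\Lambda}$
of $P$ with intersection $T$ such that each $Y\setminus T_\alpha$ is affine (see
\cite[2.2.1]{Ca07}). For a nonempty $\sigma\subset\Lambda$, put
$T_\sigma=\bigcup_{\alpha\in\sigma}T_\alpha$ and $Y_\sigma=Y\setminus T_\sigma$. Each
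$Y_\sigma$ is affine.

Let $\mathcal A$ be the abelian category of families $E_\sigma\in\Isoc^\dag(Y_\sigma/K)$ with
transitive maps $E_\sigma|Y_{\sigma'}\to E_{\sigma'}$ for $\sigma\subset\sigma'$. A family is
\emph{cartesian} if these maps are isomorphisms. By Zariski gluing, the cartesian
families form the category $\Isoc^\dag(Y/K)$. Let $\Db_{\mathrm{cart}}(\mathcal A)$ be the
full subcategory of $\Db(\mathcal A)$ of complexes with cartesian cohomology.

Define $\mathcal B$ in the same way, with arbitrary $\DT{T_\sigma}$-modules $\E_\sigma$. An
object of $\mathcal B$ has an alternating \v Cech complex of $\DT{T}$-modules,
$\check C^j(\E_\bullet)=\bigoplus_{|\sigma|=j+1}\E_\sigma$.
\end{nota}

\begin{theo}\label{general}
For every smooth closed subscheme $Y$ of $P\setminus T$, the functor
$\check C\circ\spp$ is an equivalence
\[
\Db_{\mathrm{cart}}(\mathcal A)\cong\Db_{\mathrm{isoc}}(Y/K),
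\]
which extends $\spp:\Isoc^\dag(Y/K)\cong\Isoc^{\dag\dag}(Y/K)$.
\end{theo}

\begin{proof}
$(a)$ By (D1) and (D2), $\spp:\mathcal A\to\mathcal B$ is exact and fully faithful. In both
categories, evaluation at $\sigma$ has a left adjoint $e_\sigma$, given by restriction at
each $\sigma'\supset\sigma$ and by $0$ elsewhere. It commutes with $\spp$. It is exact,
because enlarging the divisor is a flat extension of rings \cite[\S4.3]{Be}. So
$\Ext^q(e_\sigma E,E'_\bullet)=\Ext^q(E,E'_\sigma)$ in both categories. By \ref{affine} for
$Y_\sigma$, the functor $\spp$ is bijective on these groups.

The objects $e_\sigma E$ generate $\Db(\mathcal A)$. Indeed, if $E_\sigma=0$ for
$|\sigma|<j$, the kernel and cokernel of
$\bigoplus_{|\sigma|=j}e_\sigma E_\sigma\to E_\bullet$ vanish for $|\sigma|\le j$. Hence
$\Db(\mathcal A)\to\Db(\mathcal B)$ is fully faithful. Its essential image consists of the
complexes with cohomology in $\spp(\mathcal A)$.

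$(b)$ The exact functor $\mathrm{Loc}:\E\mapsto(\DT{T_\sigma}\otimes\E)_\sigma$ from
$\DT{T}$-modules to $\mathcal B$ is left adjoint to $\varprojlim$, and
$\mathbb R\varprojlim=\check C$. For coherent $\E$, the unit
$\E\to\check C(\mathrm{Loc}\,\E)$ is a quasi-isomorphism. This is the Mayer--Vietoris
theorem \cite[2.2.16]{Ca04}, since $\bigcap T_\alpha=T$. So $\mathrm{Loc}$ is fully faithful
on $\Db_{\mathrm{coh}}(\DT{T})$, with left inverse $\check C$.

$(c)$ The images under $\spp$ of cartesian families are the objects
$\mathrm{Loc}(\spp E)$, for $E\in\Isoc^\dag(Y/K)$. By $(a)$, $\spp$ identifies
$\Db_{\mathrm{cart}}(\mathcal A)$ with the complexes in $\Db(\mathcal B)$ whose cohomology
objects have this form. By $(b)$ and truncation, each such complex is
$\mathrm{Loc}\,\E$ for a coherent complex $\E$. Since $\mathrm{Loc}$ is exact and fully
faithful on coherent modules, the complexes $\E$ that occur are exactly those of
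$\Db_{\mathrm{isoc}}(Y/K)$.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Gluing cannot be avoided. On $\mathbb P^1_k$ every isocrystal is constant, so
$\Ext^2(\mathcal O,\mathcal O)=0$ in $\Isoc^\dag(\mathbb P^1_k/K)$, whereas
$H^2_\rig(\mathbb P^1_k)\ne0$.
\item The range $q\ge2$ in \ref{efface} is optimal. The kernel of
$H^1_\rig(E)\to H^1_\rig(E')$ is a quotient of $H^0_\rig(E'/E)$, so it has finite
dimension. But $H^1_\rig(\mathbb G_m,x^\alpha)$ has infinite dimension for suitable
Liouville numbers $\alpha\in\Z_p$. Pulling this isocrystal back to $\mathbb G_m^q$ shows
that the groups killed in \ref{efface} can also have infinite dimension.
\item The functor $\spp$ commutes with Frobenius pullback \cite{Ca11}. So for affine $Y$,
Theorem \ref{affine} also identifies the objects with a Frobenius structure on the two
sides. In degree zero this is the equivalence of \cite{Ca07}.
\item We do not treat singular varieties, nor partial overconvergence. Smoothness is
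used in \ref{retract}, and overconvergence along the whole boundary is used from
\ref{lines} on.
\end{enumerate}
\end{rema}

\begin{thebibliography}{Ca15}
\bibitem[Ab]{Ab} T. Abe, \emph{Around the nearby cycle functor for arithmetic
$\D$-modules}, Nagoya Math. J. 236 (2019).
\bibitem[AC]{AC} T. Abe, D. Caro, \emph{On Beilinson's equivalence for $p$-adic
cohomology}, Selecta Math. 24 (2018).
\bibitem[Ac]{Ac} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent.
Math. 210 (2017).
\bibitem[Bei]{Bei} A. Beilinson, \emph{On the derived category of perverse sheaves}, in
Lecture Notes in Math. 1289, Springer, 1987.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).
\bibitem[Be]{Be} P. Berthelot, \emph{$\D$-modules arithm\'etiques I}, Ann. Sci. \'Ec.
Norm. Sup\'er. 29 (1996).
\bibitem[Ca04]{Ca04} D. Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents.
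Application aux fonctions $L$}, Ann. Inst. Fourier 54 (2004).
\bibitem[Ca05]{Ca05} D. Caro, \emph{Comparaison des foncteurs duaux des isocristaux
surconvergents}, Rend. Sem. Mat. Univ. Padova 114 (2005).
\bibitem[Ca07]{Ca07} D. Caro, \emph{$F$-isocristaux surconvergents et surcoh\'erence
diff\'erentielle}, Invent. Math. 170 (2007); arXiv:math/0611089.
\bibitem[Ca11]{Ca11} D. Caro, \emph{Pleine fid\'elit\'e sans structure de Frobenius et
isocristaux partiellement surconvergents}, Math. Ann. 349 (2011); arXiv:0905.2210.
\bibitem[Ca15]{Ca15} D. Caro, \emph{Sur la pr\'eservation de la surconvergence par
l'image directe d'un morphisme propre et lisse}, Ann. Sci. \'Ec. Norm. Sup\'er. 48
(2015); arXiv:0811.4740.
\bibitem[CT]{CT} D. Caro, N. Tsuzuki, \emph{Overholonomicity of overconvergent
$F$-isocrystals over smooth varieties}, Ann. of Math. 176 (2012).
\bibitem[CLS]{CLS} B. Chiarellotto, B. Le Stum, \emph{$F$-isocristaux unipotents},
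Compositio Math. 116 (1999).
\bibitem[Ke04]{Ke04} K. Kedlaya, \emph{Full faithfulness for overconvergent
$F$-isocrystals}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.
\bibitem[Ke10]{Ke10} K. Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge Univ.
Press, 2010.
\bibitem[KX]{KX} K. Kedlaya, L. Xiao, \emph{Differential modules on $p$-adic polyannuli},
J. Inst. Math. Jussieu 9 (2010); arXiv:0804.1495.
\bibitem[Ki]{Ki} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in
der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).
\bibitem[LS]{LS} B. Le Stum, \emph{Rigid Cohomology}, Cambridge Univ. Press, 2007.
\bibitem[No]{No} M. Nori, \emph{Constructible sheaves}, in Algebra, Arithmetic and
Geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.
\bibitem[Ts]{Ts} N. Tsuzuki, \emph{Morphisms of $F$-isocrystals and the finite monodromy
theorem for unit-root $F$-isocrystals}, Duke Math. J. 111 (2002).
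\end{thebibliography}

\end{document}
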